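# Receive Combining vs. Multi-Stream Multiplexing: An Elementary Proof of the High-SNR Rate Difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station with $N$ antennas can send $N$ streams to multi-antenna users by block-diagonalization (BD), which serves few users, or by zero-forcing with combining (ZFC), which serves many. Björnson, Kountouris, Bengtsson, and Ottersten computed the expected high-SNR difference between the two sum rates under arbitrary receive correlation. Their proof imports the corresponding result for uncorrelated channels and the mean of the largest eigenvalue of a correlated Wishart matrix. This paper proves the entire theorem without either result. The rate difference follows from one identity for the distance between a random vector and a subspace. The mean eigenvalue follows from a partial fraction expansion, which yields a recursion in the number of transmit antennas. No joint eigenvalue density is needed.

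## I. Introduction

Linear precoding lets a base station with $N$ antennas deliver $N$ data streams without inter-user interference. At high signal-to-noise ratio (SNR) $P$, the resulting sum rate is

$$
N\log_2(P/N)+\mathcal R_\infty+o(1). \tag{1}
$$

If every user has $M$ antennas, this scaling is attained both by *block-diagonalization* (BD) [2], with $M$ streams for each of $N/M$ users, and by *zero-forcing with combining* (ZFC) [3], with one stream for each of $N$ users. The choice between them thus depends on the offset $\mathcal R_\infty$.

Theorem 1 of [1] gives the expected difference between the two offsets, together with explicit bounds. It is the analytic basis for the conclusion in [1] that ZFC withstands receive correlation better than BD. We ask: *how little random matrix theory does this theorem require?*

### A. Related Work

The proof in [1] is a reduction to earlier results. It removes the correlation by a row-space argument and then applies the high-SNR analysis of Lee and Jindal [4], which uses the expected log-determinant of a Wishart matrix. The closed-form upper bound is obtained by quoting the mean of the largest eigenvalue of a correlated Wishart matrix; see the proof of [1, Lemma 1].

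The last ingredient is the deepest. Its standard derivation, presented concisely by Forrester [5, Sec. 2.1], starts from the Wishart density and changes variables to eigenvalues and eigenvectors. It then evaluates the eigenvector integral by the Harish-Chandra–Itzykson–Zuber (HCIZ) formula and integrates the joint eigenvalue density. The HCIZ formula is usually proved by heat kernels, characters, or symplectic localization [6]. Inductive alternatives require the joint law of interlacing eigenvalues [7], [8]. Wirtz, Kieburg, and Guhr [9] bypass the HCIZ formula by exchanging $\mathbf X\mathbf X^H$ for $\mathbf X^H\mathbf X$ and applying a matrix Fourier transform. They then diagonalize the Fourier variable, which leaves an $N$-fold integral.

We borrow several ideas. The exchange of $\mathbf X\mathbf X^H$ and $\mathbf X^H\mathbf X$ is the one in [9]. Factoring a Gaussian determinant into Gram–Schmidt distances is Bartlett's classical argument (see [10] for the complex case), and conditioning on the co-users is as in [4]. The isotropy of the combined channel and the two inequalities in the theorem are argued as in [1].

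### B. Main Contributions

We give a self-contained proof of [1, Theorem 1], including its closed-form bound. The formulas are known, and the contribution is their derivation.

- The rate difference is computed directly for correlated channels. A single identity (Lemma 2) covers both BD and ZFC, so no reduction to the uncorrelated case is needed.
- The largest-eigenvalue distribution is obtained from a recursion (Lemma 3) that we have not found in the literature. It is a matrix version of the partial fraction calculation for sums of exponential variables. It replaces the eigenvalue Jacobian, the HCIZ formula, and the integration over eigenvalues.

Apart from Gaussian integrals and linear algebra, the only substantial tool is the uniqueness of Laplace transforms. The results in [1] on user selection and imperfect channel state information (CSI) are separate theorems and are not treated here.

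## II. System Model

The base station has $N$ antennas and each user has $M<N$ antennas, where $M$ divides $N$. The noise has unit variance and the total transmit power is at most $P$. User $k$ has the channel

$$
\mathbf H_k=\mathbf R_k^{1/2}\widetilde{\mathbf H}_k\in\mathbb C^{M\times N},
$$

where $\mathbf R_k$ is positive definite and the entries of all $\widetilde{\mathbf H}_k$ are independent $\mathcal{CN}(0,1)$ variables. CSI is perfect. Users are selected independently of the fading, and expectations are taken for given scheduling sets. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\psi=\Gamma'/\Gamma$ for the digamma function.

**Definition 1 (BD).** The set $\mathcal S^{\rm BD}$ contains $N/M$ users. The precoder $\mathbf W_k\in\mathbb C^{N\times M}$ has orthonormal columns, and $\mathbf H_\ell\mathbf W_k=\mathbf 0$ for every co-user $\ell$. With the diagonal power allocation $\boldsymbol\Upsilon_k$, user $k$ has rate $\log_2\det(\mathbf I+\mathbf H_k\mathbf W_k\boldsymbol\Upsilon_k\mathbf W_k^H\mathbf H_k^H)$.

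**Definition 2 (ZFC).** The set $\mathcal S^{\rm ZFC}$ contains $N$ users. User $\ell$ applies maximum ratio combining (MRC) with a dominant unit eigenvector $\mathbf c_\ell$ of $\mathbf H_\ell\mathbf H_\ell^H$. Its effective channel is $\mathbf h_\ell=\mathbf H_\ell^H\mathbf c_\ell$, so that $\|\mathbf h_\ell\|=\|\mathbf H_\ell\|$. The unit vector $\mathbf w_\ell$ is orthogonal to the co-users' effective channels. With power $p_\ell$, the rate is $\log_2(1+p_\ell|\mathbf h_\ell^H\mathbf w_\ell|^2)$.

The sum rates are denoted $f^{\rm BD}(P)$ and $f^{\rm ZFC}(P)$. The power allocation may be equal or optimal.

## III. Comparison of BD and ZFC with Perfect CSI

We now state the result of [1].

**Theorem 1.** Let $\mathbf R_k$ have eigenvalues $\lambda_{k,M}\ge\dots\ge\lambda_{k,1}>0$. Then

$$
\begin{aligned}
\bar\beta&:=\mathbb E\Big\{\lim_{P\to\infty}\big(f^{\rm BD}(P)-f^{\rm ZFC}(P)\big)\Big\}\\
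&=\frac{N\log_2 e}{M}\sum_{i=1}^{M-1}\frac{M-i}{i}
+\log_2\prod_{k\in\mathcal S^{\rm BD}}\prod_{m=1}^M\lambda_{k,m}
-\sum_{\ell\in\mathcal S^{\rm ZFC}}z_\ell ,
\end{aligned}\tag{2}
$$

where $z_\ell=\mathbb E\{\log_2\|\mathbf h_\ell\|^2\}-\psi(N)/\ln 2$. Moreover,

$$
\log_2\lambda_{\ell,M}\le z_\ell\le\log_2\mathbb E\{\|\mathbf h_\ell\|^2\}-\frac{\psi(N)}{\ln 2}, \tag{3}
$$

and $\mathbb E\{\|\mathbf h_\ell\|^2\}=\mathbb E\{\|\mathbf H_\ell\|^2\}$ is given by (5) below.

*Proof:* See Appendix B. ∎

The first term of (2) arises because the $M$ streams of a BD user have $M,M-1,\dots,1$ free dimensions, while a ZFC stream has only one. The other terms show that BD depends on every eigenvalue of $\mathbf R_k$, whereas ZFC gains at least as much as the largest one provides. As observed in [1], ZFC therefore wins for statistically identical users once the eigenvalue spread is large enough.

The next lemma evaluates the upper bound in (3). Let $Q_n(t)=e^{-t}\sum_{r=0}^n t^r/r!$.

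**Lemma 1.** Let $\mathbf H=\mathbf R^{1/2}\widetilde{\mathbf H}$ be $M\times N$ with $M\le N$. Suppose that $\mathbf R$ has distinct eigenvalues $\lambda_1,\dots,\lambda_M>0$, and put $a_j=1/\lambda_j$. For $x>0$,

$$
\Pr\{\|\mathbf H\|^2\le x\}=\frac{\det\big[a_j^{i-1}\big(1-Q_{N-i}(a_jx)\big)\big]_{i,j=1}^M}{\det\big[a_j^{i-1}\big]_{i,j=1}^M}. \tag{4}
$$

Consequently,

$$
\mathbb E\{\|\mathbf H\|^2\}=\sum_{\zeta}\omega_\zeta\sum_{J}(-1)^{|J|+1}\sum_{\nu}
\frac{|\nu|!}{\big(\sum_{i\in J}a_{\zeta_i}\big)^{|\nu|+1}}\prod_{i\in J}\frac{a_{\zeta_i}^{\nu_i}}{\nu_i!}, \tag{5}
$$

where

$$
\omega_\zeta=\frac{\operatorname{sgn}(\zeta)\prod_{i=1}^M\lambda_{\zeta_i}^{N-i+1}(N-i)!}{\det\big[\lambda_j^{N-i+1}(N-i)!\big]_{i,j=1}^M}. \tag{6}
$$

Here $\zeta$ runs over the permutations of $\{1,\dots,M\}$ and $J$ over its nonempty subsets. The innermost sum is over integer tuples $\nu=(\nu_i)_{i\in J}$ with $0\le\nu_i\le N-i$, and $|\nu|=\sum_{i\in J}\nu_i$.

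*Proof:* See Appendix C. ∎

Grouping the terms of (5) by $|J|$ and $|\nu|$ gives the expression in [1, Lemma 1], which also assumes distinct eigenvalues. The mean is continuous in $\mathbf R$ by dominated convergence, so repeated eigenvalues are covered by taking the limit of (5).

As an illustration, for $M=N=2$ the formula gives

$$
\mathbb E\{\|\mathbf H\|^2\}=2(\lambda_1+\lambda_2)-\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}.
$$

This is the mean trace of $\mathbf H\mathbf H^H$ minus the mean of its smallest eigenvalue, which is known to be exponential with rate $a_1+a_2$ [5].

## IV. Conclusion

The high-SNR comparison of BD and ZFC can be carried out without the joint eigenvalue density of any random matrix. The rate difference is a count of free dimensions. The MRC gain in its upper bound is found by adding one transmit antenna at a time, and each antenna acts as a divided difference on the entries of a determinant.

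## Appendix A: Collection of Lemmas

The first of the two lemmas below gives the rate difference. A random vector is called *isotropic* if its distribution is invariant under unitary maps.

**Lemma 2.** Let $\mathbf v\in\mathbb C^N$ be isotropic, with $\ln\|\mathbf v\|$ integrable. Let $\mathcal V$ be a subspace of codimension $j\ge1$ that is independent of $\mathbf v$. Then $\mathbf v\notin\mathcal V$ almost surely, and

$$
\mathbb E\{\ln\operatorname{dist}^2(\mathbf v,\mathcal V)\}=\mathbb E\{\ln\|\mathbf v\|^2\}-\psi(N)+\psi(j).
$$

*Proof:* Condition on $\mathcal V$. The ratio $\operatorname{dist}^2(\mathbf v,\mathcal V)/\|\mathbf v\|^2$ depends only on the direction of $\mathbf v$, which is uniform on the sphere. We may therefore compute its distribution for $\mathbf v\sim\mathcal{CN}(\mathbf 0,\mathbf I)$. The numerator and denominator are then $\mathrm{Gamma}(j,1)$ and $\mathrm{Gamma}(N,1)$ variables. The logarithm of a $\mathrm{Gamma}(n,1)$ variable has mean $\Gamma'(n)/\Gamma(n)=\psi(n)$. ∎

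The second lemma concerns functions of a positive semidefinite $M\times M$ matrix $\mathbf V$. For $a\in\mathbb R^M$, let $\mathbf A=\operatorname{diag}(a)$ and $\Delta(a)=\det[a_j^{i-1}]=\prod_{i<j}(a_j-a_i)$. With $\mathbf U$ a uniformly distributed unitary matrix and $\mathbf y\in\mathbb C^M$, define

$$
\Phi_a(\mathbf V)=\mathbb E\{e^{\operatorname{tr}(\mathbf A\mathbf U\mathbf V\mathbf U^H)}\},\qquad
(Tf)(\mathbf V)=\frac1{\pi^M}\int_{\mathbf y\mathbf y^H\preceq\mathbf V}f(\mathbf V-\mathbf y\mathbf y^H)\,d\mathbf y .
$$

The function $\Phi_a$ is the HCIZ integral, but we will need its value only at $\mathbf V=x\mathbf I$, where it is trivially $e^{x\operatorname{tr}\mathbf A}$. The operator $T$ preserves continuity, as the substitution $\mathbf y=\mathbf V^{1/2}\mathbf u$ with $\|\mathbf u\|\le1$ shows.

**Lemma 3.** Put $a_0=0$, and let $a^{(j)}$ be $(a_0,a_1,\dots,a_M)$ with $a_j$ deleted. For every $a\in\mathbb R^M$,

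$$
a_1\cdots a_M\,\Delta(a)\,T\Phi_a=\sum_{j=0}^M(-1)^j\Delta(a^{(j)})\,\Phi_{a^{(j)}}. \tag{7}
$$

*Proof:* We compare Laplace transforms. Recall that two nonnegative measures on a Euclidean space coincide if their Laplace transforms are finite and equal on a nonempty open set.

Let $d\mathbf V$ be the image of $\pi^{-M^2}d\mathbf X$ under $\mathbf X\mapsto\mathbf X\mathbf X^H$, where $\mathbf X\in\mathbb C^{M\times M}$, and write

$$
\widehat f(\mathbf Z)=\int_{\mathbf V\succeq\mathbf 0} f(\mathbf V)e^{-\operatorname{tr}(\mathbf Z\mathbf V)}d\mathbf V .
$$

The measure $d\mathbf V$ is a multiple of Lebesgue measure on the cone $\mathbf V\succeq\mathbf 0$, since both have transforms proportional to $(\det\mathbf Z)^{-M}$. For $d\mathbf V$ this is a Gaussian integral. For Lebesgue measure it follows by substituting $\mathbf V\mapsto\mathbf Z^{-1/2}\mathbf V\mathbf Z^{-1/2}$.

Take $\mathbf Z\succ(\max_{0\le j\le M}a_j)\mathbf I$ and let $q(s)=\det(\mathbf Z-s\mathbf I)$. The square matrices $\mathbf X\mathbf X^H$ and $\mathbf X^H\mathbf X$ are unitarily similar, so $\Phi_a(\mathbf X\mathbf X^H)=\Phi_a(\mathbf X^H\mathbf X)$. The substitution $\mathbf X\mapsto\mathbf X\mathbf U$ now removes the average over $\mathbf U$, and the integral factors over the columns of $\mathbf X$:

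$$
\widehat{\Phi_a}(\mathbf Z)=\frac1{\pi^{M^2}}\int e^{\operatorname{tr}(\mathbf A\mathbf X^H\mathbf X)-\operatorname{tr}(\mathbf Z\mathbf X\mathbf X^H)}d\mathbf X=\prod_{j=1}^M\frac1{q(a_j)} .
$$

By Tonelli's theorem and a translation of $\mathbf V$, applying $T$ multiplies this transform by $\pi^{-M}\int e^{-\mathbf y^H\mathbf Z\mathbf y}d\mathbf y=1/q(a_0)$. The transform of (7), multiplied by $\prod_{j=0}^Mq(a_j)$, therefore reads

$$
\Delta(a_0,\dots,a_M)=\sum_{j=0}^M(-1)^j\Delta(a^{(j)})\,q(a_j).
$$

This identity holds because $(-1)^Mq$ is monic of degree $M$: replace the last row $(a_j^M)$ of the Vandermonde determinant by $((-1)^Mq(a_j))$ and expand along that row.

After moving terms with negative coefficients to the opposite side, uniqueness gives (7) almost everywhere. Continuity gives it on the whole cone. ∎

## Appendix B

*Proof of Theorem 1:* A unitary change of basis at a receiver does not affect the rates, so we take each $\mathbf R_k$ diagonal. The columns $\mathbf v_{k,m}$ of $\mathbf H_k^H$ are then independent $\mathcal{CN}(\mathbf 0,\lambda_{k,m}\mathbf I)$ vectors, and

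$$
\mathbb E\{\ln\|\mathbf v_{k,m}\|^2\}=\ln\lambda_{k,m}+\psi(N).
$$

Since $\|\mathbf h_\ell\|=\|\mathbf H_\ell\|$, we have $\|\mathbf v_{\ell,M}\|^2\le\|\mathbf h_\ell\|^2\le\sum_m\|\mathbf v_{\ell,m}\|^2$. Hence $\ln\|\mathbf h_\ell\|$ is integrable and the lower bound in (3) holds. The upper bound is Jensen's inequality, and its closed form is proved in Appendix C.

The vector $\mathbf h_\ell$ is isotropic. Indeed, for a fixed unitary $\mathbf U$, the map $\mathbf H_\ell\mapsto\mathbf H_\ell\mathbf U$ preserves both the distribution of $\mathbf H_\ell$ and the matrix $\mathbf H_\ell\mathbf H_\ell^H$ from which $\mathbf c_\ell$ is chosen, and it sends $\mathbf h_\ell$ to $\mathbf U^H\mathbf h_\ell$. Each strategy thus involves $N$ independent isotropic vectors. By Lemma 2, these are almost surely linearly independent.

Under ZFC, $|\mathbf h_\ell^H\mathbf w_\ell|$ is the distance from $\mathbf h_\ell$ to the hyperplane spanned by the co-users' effective channels. Lemma 2 gives

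$$
\mathbb E\{\ln|\mathbf h_\ell^H\mathbf w_\ell|^2\}=z_\ell\ln2+\psi(1). \tag{8}
$$

Under BD, $\mathbf W_k$ is an orthonormal basis of $\mathcal V_k^\perp$, where $\mathcal V_k$ is spanned by the co-users' $N-M$ vectors. Gram–Schmidt orthogonalization gives

$$
|\det(\mathbf H_k\mathbf W_k)|^2=\prod_{m=1}^M\operatorname{dist}^2\big(\mathbf v_{k,m},\,\mathcal V_k+\operatorname{span}\{\mathbf v_{k,1},\dots,\mathbf v_{k,m-1}\}\big).
$$

The $m$th subspace is independent of $\mathbf v_{k,m}$ and has codimension $M-m+1$. Lemma 2 gives

$$
\mathbb E\{\ln|\det(\mathbf H_k\mathbf W_k)|^2\}=\sum_{m=1}^M\ln\lambda_{k,m}+\sum_{j=1}^M\psi(j). \tag{9}
$$

To pass to the limit, collect the precoded channels of either strategy in an invertible block-diagonal $N\times N$ matrix $\mathbf G$, and the powers in a diagonal matrix $\boldsymbol\Upsilon$. Put $\mathbf B=(\mathbf G^H\mathbf G)^{-1}$. The sum rate is

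$$
\log_2\det(\mathbf I+\mathbf G\boldsymbol\Upsilon\mathbf G^H)=\log_2|\det\mathbf G|^2+\log_2\det(\mathbf B+\boldsymbol\Upsilon).
$$

The last determinant is at least $(P/N)^N$ for equal power, and hence also for optimal power. It is at most $((P+\operatorname{tr}\mathbf B)/N)^N$ for every allocation, by the arithmetic–geometric mean inequality. Thus (1) holds with $\mathcal R_\infty=\log_2|\det\mathbf G|^2$.

Finally, sum (9) over the $N/M$ BD users, subtract the sum of (8) over the $N$ ZFC users, and divide by $\ln 2$. Since $\psi(i+1)-\psi(i)=1/i$,

$$
\frac NM\sum_{j=1}^M\psi(j)-N\psi(1)=\frac NM\sum_{i=1}^{M-1}\frac{M-i}{i},
$$

and (2) follows. ∎

## Appendix C

*Proof of Lemma 1:* Fix $x>0$. For $a\in\mathbb R^M$, define

$$
D_n(a)=\Delta(a)\,(T^n\Phi_a)(x\mathbf I).
$$

This function is continuous in $a$, and $D_0(a)=\det[a_j^{i-1}e^{xa_j}]$.

Suppose that $D_n(a)=\det[g_i(a_j)]$ for all $a$, where the $g_i$ are entire. Apply $T^n$ to (7) and evaluate at $x\mathbf I$. The right side is a cofactor expansion along a row of ones:

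$$
a_1\cdots a_M\,D_{n+1}(a)=
\det\begin{bmatrix}1&1&\cdots&1\\ g_1(0)&g_1(a_1)&\cdots&g_1(a_M)\\ \vdots&\vdots&&\vdots\\ g_M(0)&g_M(a_1)&\cdots&g_M(a_M)\end{bmatrix}
=\det\big[g_i(a_j)-g_i(0)\big].
$$

So $D_{n+1}$ has the same form as $D_n$, with $g_i(s)$ replaced by $(g_i(s)-g_i(0))/s$. Continuity covers the case where some $a_j=0$.

Each step deletes the constant term of a power series and divides by $s$. Starting from $s^{i-1}e^{xs}$, the $N$ steps delete all terms of degree below $N$ and divide by $s^N$. For $a_j>0$, this gives

$$
D_N(a)=\det\big[a_j^{i-1-N}e^{xa_j}\big(1-Q_{N-i}(a_jx)\big)\big]. \tag{10}
$$

Now let $a_j=1/\lambda_j$ and, without loss of generality, $\mathbf R=\mathbf A^{-1}$. Then $\mathbf H$ has density $\pi^{-MN}(\det\mathbf A)^Ne^{-\operatorname{tr}(\mathbf A\mathbf H\mathbf H^H)}$. Regard the $N$ integration variables in $T^N$ as the columns of $\mathbf H$. Their nested constraints reduce to $\mathbf H\mathbf H^H\preceq x\mathbf I$. This domain is invariant under $\mathbf H\mapsto\mathbf U\mathbf H$, so the average over $\mathbf U$ drops out:

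$$
(T^N\Phi_a)(x\mathbf I)=\frac1{\pi^{MN}}\int_{\mathbf H\mathbf H^H\preceq x\mathbf I}e^{\operatorname{tr}(\mathbf A(x\mathbf I-\mathbf H\mathbf H^H))}d\mathbf H
=\frac{e^{x\operatorname{tr}\mathbf A}}{(\det\mathbf A)^N}\Pr\{\|\mathbf H\|^2\le x\}.
$$

Comparison with (10) proves (4).

For the mean, cancel the common factors in (6) to obtain $\omega_\zeta=\operatorname{sgn}(\zeta)\prod_ia_{\zeta_i}^{i-1}/\Delta(a)$. In particular, $\sum_\zeta\omega_\zeta=1$. Expanding the numerator of (4) gives

$$
\begin{aligned}
\Pr\{\|\mathbf H\|^2>x\}&=\sum_\zeta\omega_\zeta\Big(1-\prod_{i=1}^M\big(1-Q_{N-i}(a_{\zeta_i}x)\big)\Big)\\
&=\sum_\zeta\omega_\zeta\sum_{J\neq\emptyset}(-1)^{|J|+1}\prod_{i\in J}Q_{N-i}(a_{\zeta_i}x).
\end{aligned}
$$

Integrating term by term over $x>0$, with $\int_0^\infty x^re^{-sx}dx=r!/s^{r+1}$, yields (5). ∎

## References

[1] E. Björnson, M. Kountouris, M. Bengtsson, and B. Ottersten, "Receive combining vs. multi-stream multiplexing in downlink systems with multi-antenna users," *IEEE Trans. Signal Process.*, vol. 61, no. 13, 2013. arXiv:1207.2776.

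[2] Q. H. Spencer, A. L. Swindlehurst, and M. Haardt, "Zero-forcing methods for downlink spatial multiplexing in multiuser MIMO channels," *IEEE Trans. Signal Process.*, vol. 52, no. 2, 2004.

[3] N. Jindal, "Antenna combining for the MIMO downlink channel," *IEEE Trans. Wireless Commun.*, vol. 7, no. 10, 2008.

[4] J. Lee and N. Jindal, "High SNR analysis for MIMO broadcast channels: Dirty paper coding versus linear precoding," *IEEE Trans. Inf. Theory*, vol. 53, no. 12, 2007. arXiv:cs/0612007.

[5] P. J. Forrester, "Eigenvalue distributions for some correlated complex sample covariance matrices," arXiv:math-ph/0602001.

[6] C. McSwiggen, "The Harish-Chandra integral: An introduction with examples," arXiv:1806.11155.

[7] P. J. Forrester, "Rank 1 perturbations in random matrix theory: A review of exact results," arXiv:2201.00324.

[8] J. Leake and N. K. Vishnoi, "Optimization and sampling under continuous symmetry: Examples and Lie theory," arXiv:2109.01080, Sec. 8.2.1 (presenting a proof due to J. Faraut).

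[9] T. Wirtz, M. Kieburg, and T. Guhr, "Limiting statistics of the largest and smallest eigenvalues in the correlated Wishart model," arXiv:1410.4719.

[10] N. R. Goodman, "The distribution of the determinant of a complex Wishart distributed matrix," *Ann. Math. Statist.*, vol. 34, no. 1, 1963.
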